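\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}

\title{Exact dynamical exponent of partially asymmetric exclusion with simultaneous particle and site disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the partially asymmetric exclusion process on a ring of $N$ sites when both the particles and the lattice carry quenched random biases. For positive mean bias we prove that the stationary velocity is $v=N^{-z+o(1)}$, and we determine $z$ exactly for arbitrary bounded disorder. The formula contains the particlewise exponent $z_{pt}$ and the conjectured sitewise relation $z_{st}=z_{pt}/2$ as boundary cases. It also shows that the factor $1/2$ is unstable: a vanishingly small fraction of backward particles doubles the exponent. At zero mean bias $-\ln|v|$ is at least of order $N^{3/2}$ in a finite fraction of samples, in contrast to the $N^{1/2}$ scaling found for one type of disorder.
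\end{abstract}
\maketitle

Exclusion processes are minimal models of driven transport in a single file. Since no particle can overtake another, one rare obstacle may set the flow through the whole system. In applications such as intracellular transport obstacles have two origins: the carriers differ from each other, and the track is irregular. The two are usually studied separately, although they occur together.

Here we treat them together. We take $M$ hard-core particles on a ring of $N$ sites, where $\rho=M/N$ tends to a limit in $(0,1)$. Particle $i+1$ is behind (to the left of) particle $i$, and bond $y$ joins the sites $y-1$ and $y$. Particle $i$ crosses bond $y$ to the right with rate $p_ip'_y$ and to the left with rate $q_iq'_y$, if the target site is empty. The pairs $(p_i,q_i)$ and $(p'_y,q'_y)$ form two independent i.i.d.\ sequences, bounded away from $0$ and $\infty$. The local force is $f_i+h_y$, where
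\be
f_i=\ln(p_i/q_i),\qquad h_y=\ln(p'_y/q'_y).
\ee
We write $\bar f=[f]_{\rm av}$ and $\bar h=[h]_{\rm av}$ for the disorder averages, $F=\bar f+\bar h$ for the mean force, and $f_*$ for the lower edge of the support of $f$. Pure particlewise (pt) disorder is the case $p'=q'=1$, and pure sitewise (st) disorder is the case $p=q=1$. All particles have the same stationary velocity $v$.

For pt disorder the stationary state factorizes \cite{kf}. Juh\'asz, Santen and Igl\'oi \cite{jsi1} used this to obtain $v\sim N^{-z_{pt}}$, with $z_{pt}$ given by Kesten's equation \cite{kesten}. For st disorder no product form is available. There the current is limited by regions of reversed bias \cite{barma}, which are half filled \cite{bece}, and scaling arguments and simulations led to the conjecture $z_{st}=z_{pt}/2$ \cite{jsi1,jsi2}. Lacoin and Yang \cite{ly} proved the corresponding upper bound on the flow through the deepest trap of a segment, and left the matching bound open. Menshikov, Popov and Wade \cite{mpw} recently gave rigorous results for pt disorder in a semi-infinite system. Two simultaneous sequences of rates have been treated in solvable totally asymmetric models, where they belong to particles and holes \cite{ejs}. We know of no earlier prediction of $z$ for the present model.

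In this letter we find $z$ for the combined disorder, with a proof of both bounds. For a bounded random force $g$ let
\be
\zeta[g]=\inf\{\zeta>0:\ [e^{-g/\zeta}]_{\rm av}\le1\}.
\ee
This is the root of Kesten's equation if $g$ has positive mean and takes both signs. It is $0$ if $g\ge0$, and $\infty$ in the remaining cases. We transfer a constant force $s$ from the lattice to the particles, and put
\be
z_f(s)=\zeta[f+s],\qquad z_h(s)=\zeta[h-s],\qquad z_*=\zeta[h+f_*].
\ee
Thus $z_*$ is the exponent of the worst particle alone on the lattice. We assume that $f+h<0$ has positive probability, so that $0<z_*\le\infty$. Call $s$ admissible if $z_f(s)$ and $z_h(s)$ are finite, as they are for $-\bar f<s<\bar h$. Define
\be
\Psi_s(c_1,c_2)=\frac{c_1z_f(s)+c_2z_h(s)}{1+z_h(s)/z_*},\qquad
\Psi=\inf_{s\ {\rm admissible}}\Psi_s .
\label{psi}
\ee
Our main result is that {\it for $F>0$ the ratio $-\ln v/\ln N$ converges in probability to}
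\be
z=\sup_{0\le c_1,c_2\le1}\big\{\Psi(c_1,c_2)-\min(c_1,c_2)\big\}.
\label{z}
\ee

The formula has a simple meaning. A group of particles of probability $N^{-c_1}$ and a stretch of lattice of probability $N^{-c_2}$ can block each other for a time $N^{\Psi}$. Such encounters occur $N^{1-\min(c_1,c_2)}$ times in succession during one lap.

The two pure models are read off at once. For $h=0$ we have $z_*=\infty$, the infimum is at $s=0$, and $\Psi=c_1\zeta[f]$. Hence $z_{pt}=\zeta[f]$. For $f=0$ the infimum is again at $s=0$, where $z_h=z_*$, and $\Psi=c_2\zeta[h]/2$. Hence $z_{st}=z_{pt}/2$ for equal distributions of the force.

In the proof $N$ is large and $A$ is a bound on $|f|+|h|$. The letters $C$ and $\kappa$ denote positive constants independent of $N$, and ``whp'' means with disorder probability tending to one. We use the scales
\be
K=\lceil(\ln N)^{1/6}\rceil,\qquad \ell=\lceil\ln^2N\rceil,\qquad L=\ell^4 ,
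\ee
for which $\ln L\ll K$ and $e^{K^5}=N^{o(1)}$.

We start from the usual mapping to a growing interface \cite{rost}. Lift the positions to the line, so that $x_{i+M}=x_i-N$, and set $u_i=x_i+i$. The box $(i,j)$ is called filled if $j\le u_i$. Filling it is the jump of particle $i$ across the bond $y=j-i$, and we give it the energy $-(f_i+h_y)$. Each box has two Poisson clocks with the corresponding rates, shared with its periodic copies. The first fills the box if $(i-1,j)$ and $(i,j-1)$ are filled. The second empties it if $(i+1,j)$ and $(i,j+1)$ are empty. These rules preserve inclusion between configurations.

For a rectangle of boxes with sides at most $L$, the {\it rectangle process} uses the same clocks, but treats the boxes preceding the rectangle as filled and those following it as empty. The update rules give two comparisons.

(C1) If the true process contains the rectangle process, it continues to do so while the boxes preceding the rectangle are filled in the true process.

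(C2) If inside the rectangle the true process is contained in the rectangle process, this persists while the boxes following the rectangle are empty in the true process.

The rectangle process is reversible for $\pi\propto e^{-E}$, where $E$ is the total energy of the filled boxes. Started from a state $u$, it is therefore in a state $u''$ at any given time with probability at most $\pi(u'')/\pi(u)$. We bound the mean number of jumps into a set $S\not\ni u$ by this inequality and detailed balance. Since the total rate out of a state is at most $CL$, we get
\be
{\rm Pr}_u(S\mbox{ is visited by time }t)\le CLt\sum_{u'\in S}e^{E(u)-E(u')} .
\label{escape}
\ee

{\it We first prove $v\le N^{-z+o(1)}$, by constructing traps.} Let $I_f(a)=\sup_{\theta\ge0}\{\theta a-\ln[e^{-\theta f}]_{\rm av}\}$, and define $I_h$ in the same way. By Legendre duality, $[e^{-(f+s)/\zeta}]_{\rm av}\le1$ holds if and only if $(a-s)/\zeta\le I_f(a)$ for all $a$. Therefore
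\be
\zeta[f+s]=\sup_{a>s}\frac{a-s}{I_f(a)},
\label{dual}
\ee
and likewise for $h$.

Fix $c_1,c_2\in(0,1)$, numbers $0<\beta<\beta'<\Psi(c_1,c_2)$, and a small $\epsilon>0$. Put $c_3=c_2-\beta'/z_*$. This is positive, because for finite $z_*$ the choice $s=-f_*$ gives $\Psi\le c_2z_*/2$. By Eq.~(\ref{psi}),
\be
\beta'\le c_1z_f(s)+c_3z_h(s)\quad\mbox{for every admissible }s.
\label{alls}
\ee
For $r>0$ consider
\[
G_f(r)=\sup\{ra: rI_f(a)\le c_1\},\qquad G_h(r)=\sup\{rb: rI_h(b)\le c_3\}.
\]
These functions are concave, $|G_f(r)|$ and $|G_h(r)|$ are at most $Ar$, and $(G_f+G_h)/r\to-F$ as $r\to\infty$. Their sum thus has a maximum at some $r_0\ge0$. By concavity there is a slope $s$ for which $r_0$ maximizes both $G_f(r)-sr$ and $G_h(r)+sr$. By Eq.~(\ref{dual}) these two maxima are $c_1z_f(s)$ and $c_3z_h(s)$. So $s$ is admissible, and Eq.~(\ref{alls}) gives $\max(G_f+G_h)\ge\beta'$.

Using also Eq.~(\ref{dual}) for $z_*$, we can therefore choose $r,r_*,\epsilon'>0$ and $a,b,b_*$ such that
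\be
rI_f(a)\le c_1,\qquad rI_h(b)+r_*I_h(b_*)\le c_2+\epsilon,\qquad
r\gamma>\beta,\qquad r_*\gamma_*>\beta,
\label{choice}
\ee
where $\gamma=a+b-2\epsilon'$ and $\gamma_*=b_*-f_*-2\epsilon'$. Note that $a\le-f_*$, since $I_f(a)$ is finite.

Set $R=\lceil r\ln N\rceil$, $R_*=\lceil r_*\ln N\rceil$ and $d=\lceil(\ln N)^{2/3}\rceil$. We call particle $i$ special if
\be
f_i,\dots,f_{i+d-1}\le f_*+\epsilon',\qquad
-\sum_{k=0}^{n-1}f_{i+d+k}\ge(a-\epsilon')n\quad(n\le R),
\ee
and we call bond $y$ special if
\be
-\sum_{k=1}^{n}h_{y-k}\ge(b-\epsilon')n\quad(n\le R),\qquad
-\sum_{k=0}^{n-1}h_{y+k}\ge(b_*-\epsilon')n\quad(n\le R_*).
\ee
Cram\'er's theorem \cite{dz} bounds from below the probability that one of these sum inequalities holds for the largest $n$. A sequence with that property has a cyclic shift for which the inequality holds for all $n$ \cite{spitzer}, so imposing it for all $n$ costs at most a factor $O(\ln N)$. The first $d$ particles cost a factor $e^{O(d)}=N^{o(1)}$. By Eq.~(\ref{choice}), a particle is special with probability at least $N^{-c_1-o(1)}$, and a bond with probability at least $N^{-c_2-\epsilon-o(1)}$. Candidates at spacing $\ell$ are independent. Hence whp the ring has at least $N^{1-c_1-2\epsilon}$ special particles and $N^{1-c_2-2\epsilon}$ special bonds, each family having spacings of at least $\ell$.

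Let $(i,j)$ be the box of a special particle and a special bond $y=j-i$. The filled boxes in the quadrant with corner $(i,j)$ form a Young diagram. We split it along its diagonal into hooks $n=0,1,\dots$. The arm of hook $n$ consists of boxes $(i+n,j+n+k)$ with $k\ge0$, and involves particle $i+n$ and the bonds $y,y+1,\dots$. Its leg consists of boxes $(i+n+k,j+n)$ with $k\ge1$, and involves the particles $i+n+k$ and the bonds $y-k$. If there are at most $d$ hooks, with legs at most $R$ and arms at most $R_*$, the definitions give
\be
E\ge\gamma\sum(\mbox{leg lengths})+\gamma_*\sum(\mbox{arm lengths}).
\ee
We say that the diagram escapes when it first has a leg of length $R$, an arm of length $R_*$, or $d$ hooks. The leg lengths are distinct integers, and so are the arm lengths. With $d$ hooks the arms add up to at least $d^2/2$. Since $\prod_{n\ge0}(1+e^{-\kappa n})$ is finite, the states in which escape can occur satisfy
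\be
\sum e^{-E}\le C\big(e^{-\gamma R}+e^{-\gamma_*R_*}+e^{-\gamma_*d^2/4}\big)\le CN^{-\beta}.
\ee
When $(i,j)$ is filled for the first time, the diagram is a single box. We apply (C2) and Eq.~(\ref{escape}) to the rectangle with $R+1$ rows and $R_*$ columns. Whatever the past, the escape then takes longer than $N^{\beta-\epsilon}$ with probability at least $1/2$.

If $c_2\le c_1$, we follow one special particle through the successive special bonds. If $c_1<c_2$, we follow the successive special particles through one special bond. In both cases the next corner box can be filled only after the present diagram has escaped. By the strong Markov property and the law of large numbers, the time per lap obeys
\be
N/v\ge\tfrac12N^{1-\min(c_1,c_2)-2\epsilon}\,N^{\beta-\epsilon}.
\ee
The function $\Psi$ is nondecreasing and homogeneous of degree one, so the supremum in Eq.~(\ref{z}) may be taken over the open square. Letting $\beta\to\Psi$ and $\epsilon\to0$ proves the upper bound on $v$. For $z=0$ it follows simply from $v\le C$.

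{\it We now prove $v\ge N^{-z-o(1)}$.} This requires showing that no arrangement of the particles, jammed or not, is a worse obstacle than these traps. We first estimate the time needed to fill one $L\times L$ block of boxes, and then join the blocks.

Let $\eta=F/4$ if $z_*=\infty$, and $\eta=(f_*+\bar h)/4$ otherwise. In both cases $0<\eta\le F/4$. A window of consecutive particles is called bad if its average $f$ is below $\bar f-\eta$, and similarly for bonds. Whp the following holds.

(R1) No window of length $\ell$ is bad.

(R2) Any $3L$ consecutive particles, or bonds, contain at most $\ell$ bad windows of length $K$.

Indeed, by Hoeffding's inequality a window of length $n$ is bad with probability at most $e^{-\kappa n}$. A violation of (R2) in a given stretch needs at least $\ell/K$ disjoint bad windows. This has probability at most $(3Le^{-\kappa K})^{\ell/K}\le e^{-\kappa\ell/2}$. A union bound over $O(N)$ positions gives both properties.

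For the box of particle $i$ and bond $y$ define
\be
W=\max_{0\le n\le\ell}\Big[-\sum_{k=0}^{n-1}(f_{i+k}+h_{y-k})\Big],\qquad
U=\max_{y\le x\le x'\le y+2L}\big[V(x')-V(x)\big],
\label{WU}
\ee
where $V(x)-V(x-1)=-(f_*+h_x)$. If $z_*=\infty$ we set $U=\infty$ instead. Here $W$ is the barrier for a hole entering a jam, and $U$ is the largest barrier that the worst particle meets ahead. They depend on disjoint sets of bonds.

For a block let $B$ be the maximum of $\min(W,U)$ over its boxes, and put
\be
\tau=e^{B+K^5},\qquad m=\lfloor L\min(\rho,1-\rho)/2\rfloor .
\ee
We number the rows and columns of the block from $1$ to $L$, and call the box $(L-m,L-m)$ its target. The block estimate is as follows. {\it Assume (R1) and (R2). From any initial state, the rectangle process of the block has its target filled throughout the time interval $[\tau,e^L]$, except with probability at most $e^{-L}$. From the full block the same holds throughout $[0,e^L]$.}

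To prove it, write a state of the block as $L=u_0\ge u_1\ge\dots\ge u_L\ge0$. This describes $L$ particles on a segment of $2L$ sites. Particle $k$ has force $f_k$, position $x_k$, and $L-u_k$ holes ahead of it. A cluster is a maximal group of adjacent particles. Let $S$ be the set of states in which the box $(L-\ell^3,L-\ell^3)$ is filled. To each $u\notin S$ we assign a sequence of forward jumps which ends in a state $\Phi u$ of lower energy.

Call particle $k$ clean if none of the following windows is bad: the particles $k,\dots,k+K-1$, the bonds $x_k+1,\dots,x_k+K$, and the bonds $x_k-K+2,\dots,x_k+1$. By (R2) at most $3\ell$ particles are not clean. So among the last $\ell^3$ particles there is a run of $2\ell$ consecutive clean ones. Since $u\notin S$, each of them has more than $\ell^3$ holes ahead.

Suppose that the first $\ell$ particles of the run are adjacent. Let $k$ be the front particle of their cluster, and evaluate Eq.~(\ref{WU}) for this particle and the bond $y=x_k+1$. There are two cases.

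(i) If $W\le B$, we move the particles $k,\dots,k+\ell-1$ by one step each, in this order. The energy never rises by more than $B$, and by (R1) it finally drops by at least $F\ell/2$.

(ii) If $W>B$, then $U\le B$ and $z_*$ is finite. Every rise $V(x')-V(x)$ with $x_k\le x\le x'$ in the segment is then at most $B+A$. A forward jump of any particle changes $E$ by at most the corresponding change of $V$. Since there is a hole at distance more than $\ell^3$ ahead, (R1) shows that some hole ahead has $V\le V(x_k)-\ell$. Let $\xi_0$ be the first such hole, and let $\xi_1>\dots>\xi_n=x_k$ be the occupied sites from there back to $x_k$. We move the particle at $\xi_1$ to $\xi_0$, then the one at $\xi_2$ to $\xi_1$, and so on. When the $\nu$th of them has reached a site $x>\xi_\nu$, the energy has risen by at most
\be
[V(\xi_0)-V(\xi_{\nu-1})]+[V(x)-V(\xi_\nu)].
\ee
For $x=\xi_{\nu-1}$ this is a single rise of $V$. For $x<\xi_{\nu-1}$ the site $\xi_{\nu-1}-1$ was a hole between $x_k$ and $\xi_0$. The choice of $\xi_0$ then gives $V(\xi_{\nu-1}-1)>V(\xi_0)$, so the first bracket is at most $A$. Thus the energy never rises by more than $B+2A$, and it finally drops by at least $\ell$.

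Suppose instead that one of the first $\ell$ particles of the run, say $k$, has a hole directly ahead. Again there are two cases.

(iii) If some cluster of at least $K$ particles has its front among $k,\dots,k+K^2-1$, we move its first $K$ particles by one step each. Its front particle is clean, so the energy drops by at least $FK/2$.

(iv) Otherwise at least $K$ clusters begin in that range, so $u_{k'}\le u_{k-1}-K$ for $k'\ge k+K^2$. We raise $u_{k'}$ to $\min(u_{k'}+K,u_{k-1})$, successively for $k\le k'<k+K^2+K^3$. The last $K^3$ of these particles are clean and make exactly $K$ steps each. The energy therefore drops by at least $FK^4/2-AK^3\ge FK^4/4$.

The moves (iii) and (iv) have at most $2K^4$ steps. In all four cases the path thus has at most $L^2$ steps, and its energy stays below $E(u)+B+2AK^4$.

We also need to know how many paths can meet. In cases (i)--(iii) every state on the path differs from $u$ in the occupation of at most four sites. In case (iv) one recovers $u$ from any state on the path, given $k$ and the displacements. Hence a given state lies on at most $(2L)^4+L(K+1)^{2K^3}\le e^{K^4}$ paths. Moreover, for every $u'$,
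\be
\sum_{u:\,\Phi u=u'}\frac{\pi(u)}{\pi(u')}\le(2L)^4e^{-FK/2}+L(K+1)^{2K^3}e^{-FK^4/4}\le\frac14 .
\label{contract}
\ee

We now use the method of canonical paths \cite{paths}. Let $\chi$ be a function vanishing on $S$, and let ${\cal D}$ be the Dirichlet form of the block. For $u\notin S$ write $\chi(u)^2\le2\chi(\Phi u)^2+2[\chi(u)-\chi(\Phi u)]^2$, and sum with the weights $\pi(u)$. We apply Eq.~(\ref{contract}) to the first term, and the Cauchy--Schwarz inequality along the path to the second. This gives
\be
\sum_u\pi(u)\chi(u)^2\le\frac12\sum_u\pi(u)\chi(u)^2+CL^2e^{K^4}e^{B+2AK^4}{\cal D}(\chi).
\ee
The lowest eigenvalue $\Lambda$ of the process killed on $S$ is therefore at least $e^{-B-CK^4}$. Starting from $u$, the probability of avoiding $S$ up to time $\tau$ is at most $\pi(u)^{-1/2}e^{-\Lambda\tau}$. As $\pi(u)\ge e^{-CL^2}$, this is less than $e^{-L^2}$.

It remains to show that the target stays filled once $S$ has been reached. Measure energies from the full block. A state in $S$ has at most $2L\ell^3$ empty boxes, so its energy is $o(L^2)$. A state with empty target has at least $m^2$ empty boxes. We sum $f$ over them column by column, and $h$ row by row. By (R1) the energy of such a state is at least $Fm^2/2-C\ell L\ge\kappa L^2$. There are at most $4^L$ states. So by Eq.~(\ref{escape}), starting in $S$, the target is emptied within time $e^L$ with probability at most $e^{-\kappa L^2/2}$. The full block belongs to $S$, and the block estimate follows.

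Next we join the blocks. Each box $w=(i,j)$ is the target of one block, whose time we denote by $\tau(w)$. All boxes preceding that block are filled if the two boxes
\be
w'=(i-L+m,\,j+m),\qquad w''=(i+m,\,j-L+m)
\ee
are filled. Define the level $\phi(i,j)=(1-\rho)i+\rho j+{\rm const}$. It is the same for periodic copies of a box. The levels of $w'$ and $w''$ are lower than that of $w$ by at least $m$. For any initial configuration we can choose the constant so that $0\le\phi(i,u_i)\le N$ for all $i$. All boxes with $\phi\le0$ are then filled at time zero. Put
\be
t(w)=0\quad\mbox{if }\phi(w)\le-m,\qquad
t(w)=\tau(w)+\max\{t(w'),t(w'')\}\quad\mbox{otherwise}.
\label{lpp}
\ee

Consider the boxes with $-2L\le\phi\le3N$, of which there are $O(N^2)$ up to periodicity. Let $T$ be a power of $N$ exceeding all their times $t(w)$. If $t(w)=0$, the block of $w$ is initially full, and we start its rectangle process full at time zero. Otherwise we start it empty at time $t(w)-\tau(w)$. Except with probability $CN^2e^{-L}$, each of these processes has its target filled throughout $[t(w),T]$.

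On this event the true process has the same property. If not, let $\sigma\le T$ be the first time at which one of these boxes $w$ is empty although $t(w)\le\sigma$. Before $\sigma$ the boxes with $-2L\le\phi\le-m$ are filled, and hence so are all lower ones. It follows that $w'$ and $w''$ are filled from the start of the rectangle process of $w$ until $\sigma$. By (C1), $w$ is filled at time $\sigma$, which is a contradiction.

On this event, therefore, every particle has advanced by at least $N$ sites at time $T$. The complementary event contributes $o(1)$ to the mean displacement, because the number of jumps of a particle is dominated by a Poisson variable of mean $CT$. Starting from the stationary state we obtain
\be
v\ge N/(2T).
\label{vT}
\ee

To find $T$ we estimate the sums generated by Eq.~(\ref{lpp}). Take $\epsilon>0$ with $1/\epsilon$ an integer. For each $(c_1,c_2)\in\{0,\epsilon,\dots,1\}^2$ choose an admissible $s$ with
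\[
\Psi_s(c_1+\epsilon,c_2+\epsilon)\le\Psi(c_1+\epsilon,c_2+\epsilon)+\epsilon .
\]
With $s$ running over this finite set, define
\be
X_i=\max_s\max_{0\le n\le\ell}\frac{-\sum_{k=0}^{n-1}(f_{i+k}+s)}{z_f(s)},\qquad
Y_y=\max_s\max_{0\le n\le\ell}\frac{-\sum_{k=0}^{n-1}(h_{y-k}-s)}{z_h(s)}+\frac{U}{z_*}.
\ee
The last term is omitted if $z_*=\infty$. If $z_f(s)$ or $z_h(s)$ vanishes, so does the maximum of the corresponding numerator, and that term is read as zero. A minimum is at most a weighted mean, so for each chosen $s$
\be
\min(W,U)\le\frac{W+z_h(s)\,U/z_*}{1+z_h(s)/z_*}\le\Psi_s(X_i,Y_y).
\label{split}
\ee
This separates the particle disorder from the site disorder.

If $0<\zeta[g]<\infty$, then $\exp(-\sum_{k\le n}g_k/\zeta[g])$ is a supermartingale. By the maximal inequality, $\sup_n(-\sum_{k\le n}g_k)$ exceeds $\zeta[g]t$ with probability at most $e^{-t}$. For $U$ we add a union bound over the starting point. Since the two terms of $Y_y$ are independent, both $X_i$ and $Y_y$ have tails bounded by $CL(1+t)e^{-t}$. Consequently, whp:

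(R3) All $X_i$ and $Y_y$ are smaller than $(1+\epsilon)\ln N$. For each $c\in\{0,\epsilon,\dots,1\}$, any $\lceil N^c\rceil$ consecutive particles include at most $N^\epsilon$ with $X_i\ge c\ln N$, and the same holds for the bonds.

The first statement is a union bound. For the second, note that each variable depends on at most $3L$ consecutive forces. A given stretch thus splits into $O(L)$ families of independent variables. In each family the count has mean $N^{o(1)}$. By the Chernoff bound it exceeds $N^{\epsilon/2}$ with probability smaller than any power of $N$, and a union bound applies again.

Give a box the class $(c_1,c_2)$ obtained by rounding $X_i/\ln N$ and $Y_y/\ln N$ down to multiples of $\epsilon$. Give a block the class of a box at which $B$ is attained. By Eq.~(\ref{split}), a block of this class has
\be
\tau\le N^{\Psi(c_1+\epsilon,c_2+\epsilon)+\epsilon+o(1)} .
\ee
For $\phi(w)\le3N$, the time $t(w)$ is a sum of $\tau$ over a chain of at most $4N$ distinct blocks. Along the chain $i$ and $y$ change by at most $L$ per step.

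Fix a class, and cut the chain into at most $5N/D$ pieces of at most $D=\lceil N^{\min(c_1,c_2)}\rceil$ blocks. One piece involves at most $3LD$ consecutive particles and as many bonds. By (R3) it meets at most $(3LN^\epsilon)^2$ boxes of the class, and each box lies in $L^2$ blocks. The chain therefore has at most $N^{1-\min(c_1,c_2)+2\epsilon+o(1)}$ blocks of this class. By homogeneity of $\Psi$,
\[
\Psi(c_1+\epsilon,c_2+\epsilon)-\min(c_1,c_2)\le(1+\epsilon)z+\epsilon .
\]
Summing over the finitely many classes shows that we may take $T=N^{1+(1+\epsilon)z+5\epsilon}$. Since $\epsilon$ is arbitrary, Eq.~(\ref{vT}) completes the proof of Eq.~(\ref{z}).

We evaluate the exponent in two examples. In the first, the particle force is bimodal: it equals $f_0$ with probability $1-\alpha$, and $f_1<f_0$ with probability $\alpha$. Let $z_0=\zeta[h+f_0]\in(0,\infty)$ and $z_1=\zeta[h+f_1]$. At $\alpha=0$ we have $z=z_0/2$, whereas $z_*=z_1$ for every $\alpha>0$. Admissible values satisfy $s\ge-f_0$, which gives $z\ge\Psi(0,1)\ge z_0/(1+z_0/z_1)$. On the other hand $z\le\Psi_s(1,1)$, and $z_f(s)\to0$ as $\alpha\to0$ for each fixed $s>-f_0$. Letting $s$ decrease to $-f_0$ we find
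\be
\lim_{\alpha\to0^+}\frac1z=\frac1{z_0}+\frac1{z_1}.
\label{dilute}
\ee
Since $z_1>z_0$, the exponent is discontinuous at $\alpha=0$. If the minority particles have no forward mean bias, $f_1+\bar h\le0$, then $z_1=\infty$ and $z$ jumps from $z_0/2$ to $z_0$. Half filling of a barrier relies on particles and holes escaping equally easily. A short run of minority particles at the front of the jam closes the first of these two channels.

The second example is weak disorder, $f=\lambda\tilde f$ and $h=\lambda\tilde h+\lambda^2\mu$. Here $\tilde f$ and $\tilde h$ are centered and nonconstant, $\mu>0$, and $\lambda\to0$. For small $\lambda$ we have $z_*=\infty$. Put $\zeta_1={\rm var}[\tilde f]/2\mu$ and $\zeta_2={\rm var}[\tilde h]/2\mu$, and write $s=\lambda^2\mu\theta$ with $0<\theta<1$. Expanding Kesten's equation to second order gives $z_f\to\zeta_1/\theta$ and $z_h\to\zeta_2/(1-\theta)$. By monotonicity in $\theta$ and in $c_1,c_2$, the limit passes through the infimum and the supremum, and $\Psi\to(\sqrt{c_1\zeta_1}+\sqrt{c_2\zeta_2})^2$. Let $\zeta_+$ be the larger and $\zeta_-$ the smaller of $\zeta_1,\zeta_2$. It remains to maximize $(\sqrt{\zeta_+}+\sqrt{c\zeta_-})^2-c$ over $0\le c\le1$, which yields
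\be
z\to\begin{cases}
\zeta_+/(1-\zeta_-), & \zeta_-+\sqrt{\zeta_+\zeta_-}\le1,\\[2pt]
(\sqrt{\zeta_+}+\sqrt{\zeta_-})^2-1, & \mbox{otherwise}.
\end{cases}
\label{weak}
\ee
In the first regime the rarest region of one sequence meets many moderately rare regions of the other. In the second the rarest regions of both sequences dominate. A similar saturation of two separate entropy constraints is known from sequence matching \cite{aw}.

Finally we consider the critical point $F=0$. For either pure type of disorder, Ref.~\cite{jsi1} found the infinite-randomness scaling $-\ln|v|\sim N^{1/2}$. We show that {\it if $f$ and $h$ are both nonconstant, then for some $\kappa>0$ and all large $N$}
\be
{\rm Pr}\big(|v|\le e^{-\kappa N^{3/2}}\big)\ge\kappa .
\label{crit}
\ee

By transferring a constant we may take $\bar f=\bar h=0$. The lifted positions $x_1>\dots>x_M>x_1-N$ satisfy detailed balance with the energy $E=-\sum_i[f_ix_i+H(x_i)]$, where $H(x)-H(x-1)=h_x$ and $H(0)=0$. Put $g_k=(k/M)(1-k/M)$. By Donsker's theorem and the full support of Wiener measure, for any fixed $\epsilon>0$ the event
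\be
\Big|\sum_{i=1}^{k}f_i+\sqrt N g_k\Big|\le\epsilon\sqrt N\quad(k\le M),\qquad
\Big|H(x)-\frac{\sqrt N}{4\pi}\sin\frac{2\pi x}N\Big|\le\epsilon\sqrt N\quad(0\le x\le N)
\ee
has probability bounded away from zero. Let $\bar x$ be the center of mass and $n_k=x_k-x_{k+1}-1$. On this event, and for $|\bar x|\le N$, summation by parts gives
\be
E=E_0+\sqrt N\Big[\sum_{k<M}g_kn_k-\frac1{4\pi}\sum_i\sin\frac{2\pi x_i}N\Big]+O(\epsilon N^{3/2}),
\ee
with $E_0$ independent of the configuration.

The compact arrangement $x_i^0=\bar x+(M+1)/2-i$ has the same center, and $\sum_i|x_i-x_i^0|\le2M\sum_kg_kn_k$. Replacing $x_i$ by $x_i^0$ thus changes the second term in the bracket by no more than the first term. Hence
\be
E\ge E_0-\Gamma\sin\frac{2\pi\bar x}N-O(\epsilon N^{3/2}),\qquad
\Gamma=\frac{\sin\pi\rho}{4\pi^2}N^{3/2},
\ee
with equality, up to the error term, for compact configurations.

For small $\epsilon$, a compact cluster centered near $N/4$ is therefore lower in energy by at least $\Gamma/2$ than every state with $\bar x$ within distance one of $0$ or $N/2$. There are at most $e^{CN}$ such states. The argument for Eq.~(\ref{escape}) applies with $N$ in place of $L$. Starting from the cluster, $\bar x$ thus stays in $(0,N/2)$ up to time $T=e^{\Gamma/8}$, except with probability at most $T^{-2}$.

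Any configuration lies between two copies of this cluster that are two laps apart, and the dynamics preserves this order. Its center therefore moves by at most $3N$ in time $T$, except with probability $2T^{-2}$. By the Cauchy--Schwarz inequality the exceptional event contributes $O(1)$ to the mean displacement. So $|v|T\le3N+C$, which proves Eq.~(\ref{crit}). In particular $N^{-1/2}\ln|v|$ has no proper limit distribution.

To summarize, Eq.~(\ref{z}) gives the dynamical exponent of the partially asymmetric exclusion process for any combination of bounded, independent particle and site disorder. The exponent $z_{pt}$ and the relation $z_{st}=z_{pt}/2$ are its two boundary cases. The second is destroyed by any admixture of less forward-biased particles, as Eq.~(\ref{dilute}) shows, and the two kinds of disorder reinforce each other according to Eq.~(\ref{weak}). At zero mean force their combination produces barriers of order $N^{3/2}$ in a finite fraction of samples. We have not determined the distribution of the corrections to the power law, or the full distribution of $\ln|v|$ at the critical point.

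\end{document}
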